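# The holomorphic vertex operator algebra $A_{6,7}$ over $\mathbb Z[1/7]$, and the bad primes of Schellekens' list

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Shimakura constructed a holomorphic vertex operator algebra of central charge 24 over $\mathbb C$ whose weight one Lie algebra has type $A_{6,7}$. We show that it has a positive definite self-dual form over $\mathbb Z[1/7]$, and no self-dual form over any subring of $\mathbb C$ in which 7 is not invertible. The second statement follows from a general obstruction, valid in every central charge, which we prove by estimating Gaussian integrals $p$-adically. The obstruction is sharp for all 70 holomorphic vertex operator algebras of central charge 24 with nonzero weight one space. In particular, only the 24 lattice algebras among them have self-dual integral forms.

## 1. Introduction

A vertex operator algebra (VOA) is *strongly regular* if it is rational, $C_2$-cofinite, self-contragredient and of CFT type. Holomorphic VOAs are always assumed strongly regular. The invariant bilinear form is normalized by $\langle\mathbf 1,\mathbf 1\rangle=-1$, so that $x_{(1)}y=\langle x,y\rangle\mathbf 1$ on $V_1$.

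### Known results

Lam and Shimakura [LS1] constructed a holomorphic VOA of central charge 24 with weight one Lie algebra $A_{6,7}$, and later proved that it is unique [LS2]. It is now known that each of the 70 nonzero Lie algebras on Schellekens' list [Sch] belongs to exactly one holomorphic VOA of central charge 24. Uniform constructions are given in [Hö, MS, HM]. The automorphism groups were determined in [BLS]. All 70 algebras are unitary [La, CGGH], so they have positive definite forms over $\mathbb R$.

Less is known over rings. The VOA of an even unimodular lattice has a self-dual $\mathbb Z$-form [Bo, DG, McR]. Carnahan [Ca] developed cyclic orbifolds over cyclotomic rings in which the order is inverted. He then glued orbifolds of different orders to obtain a self-dual $\mathbb Z$-form of the moonshine module. It is natural to ask which denominators can be removed for the other 46 algebras on the list. We answer this question.

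### New results

Let $R\subset\mathbb C$ be a subring. An *$R$-lattice* in a graded complex vector space $\bigoplus X_m$ is a graded $R$-submodule $\bigoplus A_m$ such that each $A_m$ is finitely generated projective and $A_m\otimes_R\mathbb C\to X_m$ is bijective. An *$R$-form* of a VOA is an $R$-lattice that contains $\mathbf 1$ and is closed under all products $x_{(j)}y$. It is *self-dual* if $\langle\,,\rangle$ restricts to a perfect $R$-valued pairing in each weight.

**Theorem 1.** *Let $V$ be the holomorphic VOA of central charge 24 with $V_1$ of type $A_{6,7}$.*

*(a) $V$ has a self-dual $\mathbb Z[1/7]$-form that contains the conformal vector $\omega$ and on which $-\langle\,,\rangle$ is positive definite.*

*(b) For any subring $R\subset\mathbb C$, $V$ has a self-dual $R$-form if and only if $7\in R^\times$.*

*(c) Over every field $F$ of characteristic different from 7, the form in (a) gives a simple VOA with a nondegenerate invariant form and the same graded dimension as $V$. Over $\overline F$ its weight one Lie algebra is $\mathfrak{sl}_7$, with $x_{(1)}y=7\operatorname{tr}(xy)\mathbf 1$.*

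*(d) For a subfield $F\subset\mathbb C$, $V$ has an $F$-form containing $\omega$ with weight one Lie algebra $\mathfrak{sl}_7(F)$ if and only if $\sqrt{-7}\in F$.*

For a holomorphic VOA $V$ and a Cartan subalgebra $\mathfrak h\subset V_1$, put
$$\Gamma_V=\{u\in\mathfrak h:\ u_{(0)}\text{ has integer eigenvalues on }V\}.$$
This is an even lattice, the orbit lattice of [Hö] (see Section 2).

**Theorem 2.** *Let $V$ be a holomorphic VOA of any central charge. If $V$ has a self-dual $R$-form, then $\det\Gamma_V\in R^\times$. In particular, if $V$ has a self-dual form over a ring of algebraic integers, then $V\cong V_\Gamma\otimes W$ with $\Gamma$ even unimodular and $W_1=0$.*

Call a prime *bad* for $V$ if it is invertible in every subring of $\mathbb C$ over which $V$ has a self-dual form.

**Theorem 3.** *Let $V$ be holomorphic of central charge 24 with $V_1\ne0$. For some number field $K$, it has a self-dual form over $\mathcal O_K[1/\det\Gamma_V]$ containing $\omega$. Hence its bad primes are exactly the prime divisors of $\det\Gamma_V$. It has a self-dual $\mathbb Z$-form if and only if it is a Niemeier lattice VOA.*

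The genera of the lattices $\Gamma_V$ are listed in [Hö, HM], so Theorem 3 gives the following table.

| Höhn's genus | A | B, D, E, I | C | F | H ($A_{6,7}$) | G, J | K |
|---|---|---|---|---|---|---|---|
| number of VOAs | 24 | 32 | 6 | 2 | 1 | 4 | 1 |
| bad primes | none | 2 | 3 | 5 | 7 | 2, 3 | 2, 5 |

To my knowledge Theorems 1–3 are new. The principle that a cyclic orbifold can be formed after inverting its order and adjoining roots of unity is due to Carnahan [Ca, §2]. Sections 4 and 5 give a short independent proof of the version needed here. The main new ingredients are the obstruction in Section 3 and the descent in Section 6.

We do not prove that the algebras in Theorem 1(c) are rational in positive characteristic. We also do not determine the smallest field $K$ for the other 45 non-lattice algebras.

## 2. The lattice $\Gamma_V$

Let $V$ be holomorphic and write $\Gamma=\Gamma_V$. We use the following facts about strongly regular VOAs from [DM] and [Ma, Theorem 1, §§7, 8, 11, 13].

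- $V_1$ is reductive, and $\mathfrak h$ acts semisimply on $V$.
- $\Gamma$ is a lattice with $\Gamma\otimes\mathbb C=\mathfrak h$, on which $\langle\,,\rangle$ is rational and positive definite.
- The weights of $\mathfrak h$ on $V$ form a group. Identifying $\mathfrak h^*$ with $\mathfrak h$, this group is therefore the dual lattice $\Gamma^*$.
- If $W$ is the commutant of $\mathfrak h$ in $V$, then the commutant of $W$ is a lattice VOA $V_{\Gamma'}$, with $\Gamma'$ of full rank in $\mathfrak h$.

**Lemma 2.1.** *We have $\Gamma=\Gamma'$. In particular $\Gamma$ is even.*

*Proof.* Since $V$ is a $V_{\Gamma'}$-module, $\Gamma'\subset\Gamma$. For $u\in\Gamma$, Li's operator $\Delta(u,z)$ [Li, Proposition 5.4] turns $V$ into an irreducible untwisted module $V^{(u)}$. This module is isomorphic to $V$, because $V$ is holomorphic. In $V^{(u)}$ the vector $\mathbf 1$ has $\mathfrak h$-weight $u$ and is killed by all nonnegative modes of $W$. So $u\in\Gamma'$. ∎

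## 3. Proof of Theorem 2

Let $\mathcal V$ be a self-dual $R$-form of $V$, and let $p$ be a prime that is not invertible in $R$. Put $q(x)=\langle x,x\rangle/2$. We will show that
$$q(\lambda)\in\mathbb Z_{(p)}\quad\text{for all }\lambda\in\Gamma^*.\tag{3.1}$$

Choose a valuation ring $O$ of $\mathbb C$ that contains $R$ and has $p$ in its maximal ideal. Then $O\cap\mathbb Q=\mathbb Z_{(p)}$. The residue field of $O$ is algebraically closed, hence infinite. Put $\mathfrak g=V_1$, $d=\dim\mathfrak g$ and $M=O\mathcal V_1$. Then $M$ is a free $O$-module of rank $d$ with a perfect pairing.

Fix a nonzero $\lambda\in\Gamma^*$, and let $\mathsf W$ be the Weyl group. By Chevalley's restriction theorem, for each $k\ge1$ there is an invariant polynomial $F_k$ on $\mathfrak g$ with
$$F_k(h)=\sum_{w\in\mathsf W}\langle w\lambda,h\rangle^{2k}\qquad(h\in\mathfrak h).$$
Let $D$ be half the Laplacian of $(\mathfrak g,\langle\,,\rangle)$. We bound the denominator of the constant $D^kF_k/(2k)!$, and then compute this constant.

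**Step 1: $q$ and $F_k$ take values in $O$ on $M$.**

Let $x\in M$. Its semisimple part is conjugate under an inner automorphism to some $h\in\mathfrak h$. The eigenvalues of $x_{(0)}$ on $V$ are then the numbers $\langle\mu,h\rangle$ with $\mu\in\Gamma^*$.

The operator $x_{(0)}$ preserves each free module $O\mathcal V_m$. So its eigenvalues are integral over $O$, and hence lie in $O$. Thus $h\in\Gamma\otimes O$ and $F_k(x)=F_k(h)\in O$. Since $\Gamma$ is even, also $q(x)=q(h)\in O$.

**Step 2: a bound on the denominator.**

Take coordinates with respect to a basis $e_1,\dots,e_d$ of $M$. The coefficients of $F_k$ lie in $O$. Otherwise, dividing by a coefficient of least valuation and reducing would give a nonzero polynomial that vanishes identically over an infinite field.

The dual basis $e^1,\dots,e^d$ also lies in $M$. By Step 1, the operator
$$D=\sum_i q(e^i)\,\partial_i^2+\sum_{i<j}\langle e^i,e^j\rangle\,\partial_i\partial_j$$
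has coefficients in $O$. Hence $D^kF_k$ is an $O$-linear combination of the numbers $a_1!\cdots a_d!$ with $\sum a_i=2k$. Legendre's formula gives
$$v_p\Big(\frac{(2k)!}{a_1!\cdots a_d!}\Big)=\sum_{j\ge1}\Big(\Big\lfloor \frac{2k}{p^j}\Big\rfloor-\sum_i\Big\lfloor \frac{a_i}{p^j}\Big\rfloor\Big)\le d\log_p(2k).$$
Therefore
$$p^{\lfloor d\log_p(2k)\rfloor}\,\frac{D^kF_k}{(2k)!}\in O.\tag{3.2}$$

**Step 3: the exact value.**

We claim that there is a polynomial $\Pi\in\mathbb Q[t]$ such that
$$\frac{D^kF_k}{(2k)!}=q(\lambda)^k\,\Pi(k)\quad\text{and}\quad\Pi(k)>0\qquad(k\ge1).\tag{3.3}$$
Formulas of this shape are familiar from Gaussian matrix models; see for example [DrG].

Put $\mathfrak h_{\mathbb R}=\Gamma\otimes\mathbb R$. This space contains the roots, and the form is positive definite on it. So there is a compact real form $\mathfrak k\supset i\mathfrak h_{\mathbb R}$ of $\mathfrak g$, and the form is positive definite on $i\mathfrak k$.

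Write $\gamma$ for the standard Gaussian probability measure on a Euclidean space, and put $\delta(h)=\prod_{\alpha>0}\langle\alpha,h\rangle$. Wick's formula and Weyl's integration formula give
$$\frac{D^kF_k}{k!}=\int_{i\mathfrak k}F_k\,d\gamma=|\mathsf W|\,\frac{\int_{\mathfrak h_{\mathbb R}}\langle\lambda,h\rangle^{2k}\,\delta(h)^2\,d\gamma}{\int_{\mathfrak h_{\mathbb R}}\delta(h)^2\,d\gamma}.$$
The right side is positive. It is rational by Wick's formula, because the integrands and the quadratic form are defined over $\mathbb Q$.

Put $t=\langle\lambda,h\rangle/|\lambda|$ and integrate first over $\lambda^\perp$. The right side becomes
$$|\lambda|^{2k}\int_{\mathbb R}t^{2k}\sum_jb_jt^{2j}\,d\gamma(t),$$
with finitely many real numbers $b_j$ that do not depend on $k$. Now
$$\int_{\mathbb R}t^{2k+2j}\,d\gamma=\frac{(2k)!}{2^k\,k!}\,(2k+1)(2k+3)\cdots(2k+2j-1).$$
So (3.3) holds with $\Pi(k)=\sum_jb_j(2k+1)\cdots(2k+2j-1)$. This polynomial takes positive rational values at all positive integers, so it has rational coefficients.

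**Step 4: conclusion.**

The nonzero rational numbers $\Pi(k)$ have bounded denominators and polynomial growth. Hence $v_p(\Pi(k))\le C\log(2k)$ for some constant $C$. By (3.2) and (3.3),
$$k\,v_p(q(\lambda))\ge-d\log_p(2k)-C\log(2k).$$
Letting $k\to\infty$ proves (3.1).

By (3.1), the Gram matrix of $\Gamma^*$ is $p$-integral. Its determinant is $1/\det\Gamma$, so $p\nmid\det\Gamma$. This proves that $\det\Gamma\in R^\times$.

If $R$ consists of algebraic integers, then $\det\Gamma=1$. The subalgebra $V_\Gamma$ from Lemma 2.1 is then holomorphic, so $V\cong V_\Gamma\otimes W$. Finally, $W_1$ centralizes $\mathfrak h$ and is orthogonal to it, so $W_1=0$. ∎

## 4. Extending a self-dual form

In this section $V=\bigoplus_{i\in\mathbb Z/n}V^i$ is a self-contragredient VOA of CFT type, graded by $\mathbb Z/n$, with $\omega\in V^0$ and $V^1\neq0$. The invariant form pairs $V^i$ with $V^{-i}$. Let $R\subset\mathbb C$ be a Dedekind domain with fraction field $K$. Let $U$ be a self-dual $R$-form of $V^0$ containing $\omega$.

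For additive subgroups $X,Y\subset V$, let $XY$ be the additive span of all $x_{(m)}y$, and let $\langle X,Y\rangle$ be the additive span of all $\langle x,y\rangle$. Write $L(\pm1)^{(j)}=L(\pm1)^j/j!$.

Call $X$ *admissible* if it is a graded $R$-submodule of some $V^i$ that is stable under all $L(\pm1)^{(j)}$ and satisfies $UX\subset X$. For such $X$ put
$$X^*=\{v\in V^{-i}:\langle v,X\rangle\subset R\}.$$

We use four standard identities [FHL, LL]. The first holds for all sufficiently large integers $l$.
$$(z_0+z_2)^l\,Y(x,z_0+z_2)Y(y,z_2)w=(z_2+z_0)^l\,Y(Y(x,z_0)y,z_2)w,\tag{4.1}$$
$$e^{tL(-1)}Y(x,z)e^{-tL(-1)}=Y(e^{tL(-1)}x,z),\tag{4.2}$$
$$e^{tL(1)}Y(x,z)e^{-tL(1)}=Y\big(e^{t(1-tz)L(1)}(1-tz)^{-2L(0)}x,\ z/(1-tz)\big),\tag{4.3}$$
$$\langle Y(x,z)y,w\rangle=\langle y,Y(e^{zL(1)}(-z^{-2})^{L(0)}x,z^{-1})w\rangle.\tag{4.4}$$
Written in terms of the $L(\pm1)^{(j)}$, they involve only integer coefficients.

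**Lemma 4.1.**

*(i) The admissible modules form a commutative monoid with identity $U$.*

*(ii) If $X\subset V^i$ and $Y\subset V^{-i}$ are admissible, then $XY=\langle X,Y\rangle\,U$.*

*(iii) A nonzero admissible $X\subset V^i$ is invertible if and only if it is an $R$-lattice in $V^i$. In that case $X^{-1}=X^*$.*

*(iv) If $X,X'\subset V^i$ are invertible, then $X'=\mathfrak cX$, where $\mathfrak c\subset\mathbb C$ is a nonzero complex multiple of a fractional ideal of $R$.*

*Proof.* (i) We first show that $(XY)Z=X(YZ)$ for all additive subgroups, by the usual argument for subspaces [LL, §4.5]. The factor $(z_2+z_0)^l$ is a unit of $\mathbb Z((z_2))((z_0))$, so (4.1) gives $(XY)Z\subset X(YZ)$. For the reverse inclusion, invert $(z_0+z_2)^l$ in $\mathbb Z((z_0))((z_2))$ and substitute $z_0=z_1-z_2$.

The form $U$ is stable under $L(-1)^{(j)}$, since $L(-1)^{(j)}u=u_{(-j-1)}\mathbf 1$. By self-duality it is also stable under the adjoint $L(1)^{(j)}$. So $U$ is admissible, and $UX=X$ for every admissible $X$.

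Products of admissible modules are admissible by associativity, (4.2) and (4.3). Skew-symmetry, $Y(x,z)y=e^{zL(-1)}Y(y,-z)x$, then gives $XY=YX$.

(ii) By (4.4), for admissible $X$ and arbitrary subgroups $Y,Z$ we have
$$\langle XY,Z\rangle=\langle Y,XZ\rangle.\tag{4.5}$$
Let $Z\subset V^0$ be admissible, with weight zero part $\mathfrak c\mathbf 1$. Then $\mathfrak cU\subset UZ=Z$. On the other hand, (4.5) gives
$$\langle U,Z\rangle=\langle U(\mathbb Z\mathbf 1),Z\rangle=\langle\mathbb Z\mathbf 1,Z\rangle=\mathfrak c.$$
Since $U$ is self-dual, each $z\in V^0_m$ can be written as $\sum_a\langle z,u^a\rangle u_a$ with $u_a,u^a\in U_m$. So $Z\subset\mathfrak cU$, and therefore $Z=\langle Z,U\rangle U$. Apply this to $Z=XY$, and note that $\langle XY,U\rangle=\langle Y,X\rangle$ by (4.5).

(iii) The module $X^*$ is admissible, by (4.5) and because $L(1)$ and $L(-1)$ are adjoint. If $X$ is a nonzero lattice, then $\langle X,X^*\rangle=R$. So $XX^*=U$ by (ii).

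Conversely, suppose $XY=U$. Then $\langle X,Y\rangle=R$ by (ii). Also
$$V^i=X(YV^i)\subset XV^0=\mathbb CX,$$
so $X$ spans $V^i$. Likewise $Y$ spans $V^{-i}$. Choose a basis of $V^{-i}_m$ inside $Y_m$. Then $X_m$ lies in the $R$-span of the dual basis. Since $R$ is Dedekind and $X_m$ spans $V^i_m$, it follows that $X$ is a lattice.

(iv) By (ii), $X'X^{-1}=\mathfrak cU$ for some $R$-submodule $\mathfrak c\subset\mathbb C$. By (iii) this is a lattice. Its weight zero part shows that $\mathfrak c$ has the stated form. ∎

**Proposition 4.2.**

*(a) If $A\subset V^1$ is admissible and $A^n=U$, then $\mathcal V_A=\bigoplus_{i=0}^{n-1}A^i$ is a self-dual $R$-form of $V$.*

*(b) Suppose that $V^1$ contains an $R$-lattice $B$ with $UB\subset B$. If $R$ is principal, then an $A$ as in (a) exists. If $R=\mathcal O_K[1/n]$ for a number field $K$, then it exists after a finite extension of $K$.*

*Proof.* (a) The module $\mathcal V_A$ is closed under products because $A^n=U$. Each $A^i$ is invertible. By Lemma 4.1(iii), it is a lattice with dual $A^{n-i}$.

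(b) Since $\omega\in U$, the operators $L(\pm1)$ preserve $KB$. Hence $B'=\sum_jL(-1)^{(j)}B$ is a lattice. It is stable under the $L(-1)^{(j)}$, and under $U$ by (4.2). Put
$$A=\{b\in B':L(1)^{(j)}b\in B'\text{ for all }j\}.$$
In each weight only finitely many $j$ impose a condition, so $A$ is a lattice. It is stable under the $L(1)^{(j)}$, and under $U$ by (4.3). It is stable under the $L(-1)^{(j)}$ by Kostant's formula
$$e^{(a)}f^{(b)}=\sum_jf^{(b-j)}\binom{h-a-b+2j}{j}e^{(a-j)}$$
for the $\mathfrak{sl}_2$-triple $e=L(1)$, $f=-L(-1)$, $h=-2L(0)$.

So $A$ is an admissible lattice, and $A^n=\mathfrak cU$ by Lemma 4.1(iv). If $\mathfrak c=cR$, replace $A$ by $c^{-1/n}A$. In the number field case, first extend scalars to a finite extension in which the ideal class of $\mathfrak c$ becomes trivial. ∎

**Remark 4.3.** Suppose $U$ and $B$ are graded by the weights of a toral subalgebra of $V^0_1$. Then the construction shows that $A$ and $\mathcal V_A$ are graded by these weights too.

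## 5. Lattice orbifolds and proof of Theorem 3

Let $N$ be a positive definite even unimodular lattice. The vectors $e^\alpha$, $\alpha\in N$, generate a $\mathbb Z$-form $V_{N,\mathbb Z}$ of $V_N$. This form is self-dual, contains $\omega$, and is stable under the group $O(\hat N)$ of lifted isometries [Bo, DG, McR].

Write $\iota_h=\exp(-2\pi i\,h_{(0)})$. Every automorphism of $V_N$ of finite order is conjugate to one of the form $g=\hat\nu\,\iota_h$. Here $\hat\nu$ is a standard lift of some $\nu\in O(N)$, and $h\in N\otimes\mathbb Q$ is fixed by $\nu$ [HM, §2].

Suppose that $g$ has order $n$ and that the cyclic orbifold $V=V_N^{\mathrm{orb}(g)}$ of [EMS] is defined. Then $V$ is graded by $\mathbb Z/n$. We have $V^0=V_N^g$, and $V^1$ is the integer weight part of the irreducible $g$-twisted module.

**Proposition 5.1.** *For some number field $K$, the VOA $V_N^{\mathrm{orb}(g)}$ has a self-dual $\mathcal O_K[1/n]$-form containing $\omega$.*

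*Proof.* Let $\ell$ be the order of $\hat\nu$, and put $\eta=e^{2\pi i/\ell}$. The order $|\nu|$ divides $n$. Either $\ell=|\nu|$, or $|\nu|$ is even and $\ell=2|\nu|$. So $\ell$ is a unit of $\mathbb Z[1/n]$.

We recall the irreducible $\hat\nu$-twisted module $S\otimes T$ of [Le, DL].

- $S$ is the Fock space of the twisted Heisenberg operators $\alpha(m)$, $m\in\frac1\ell\mathbb Z$.
- $T$ is a module for a central extension of $N$ by roots of unity. It is induced from a character $\psi$ of finite order of a subgroup. So $T$ has a basis of weight vectors that the lifts $e_\alpha$ of the $\alpha\in N$ permute, up to values of $\psi$.

The vertex operator of $e^\alpha$ is
$$Y(e^\alpha,z)=c_\alpha\,E^-_\alpha(z)E^+_\alpha(z)\,e_\alpha\,z^{d_\alpha},\qquad E^\pm_\alpha(z)=\exp\Big(\mp\sum_{m>0}\frac{\alpha(\pm m)}m z^{\mp m}\Big).$$
Here $d_\alpha$ is diagonal in the basis of $T$. The constant $c_\alpha$ is a product of integer powers of $\ell$ and of the numbers $1-\eta^j\neq0$, so it is a unit of $\mathbb Z[\eta,1/\ell]$. Moreover
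$$E^+_\alpha(z)E^-_\beta(w)=E^-_\beta(w)E^+_\alpha(z)\prod_{j\in\mathbb Z/\ell}\big(1-\eta^{-j}(w/z)^{1/\ell}\big)^{\langle\nu^j\alpha,\beta\rangle}.\tag{5.1}$$
The $g$-twisted module is obtained by applying Li's operator $\Delta(h,z)$. It has the same underlying space, and $Y(e^\alpha,z)$ is only multiplied by $z^{\langle h,\alpha\rangle}$.

Let $R=\mathcal O_K[1/n]$, where $K$ contains $\eta$, the $n$th roots of unity, the values of $\psi$ and the eigenvalues of $\iota_h$. Then $g$ preserves $V_{N,R}=RV_{N,\mathbb Z}$. The projector $\frac1n\sum g^j$ is self-adjoint. So $U=(V_{N,R})^g$ is an orthogonal direct summand, and is therefore a self-dual $R$-form of $V^0$ containing $\omega$.

Let $S_R$ be the $R$-algebra generated by the coefficients of all the $E^-_\alpha(z)$. Since $E^-_{\alpha+\beta}=E^-_\alpha E^-_\beta$, it suffices to take $\alpha$ in a basis of $N$. So $S_R$ is finitely generated in each degree. Taking logarithms shows that $KS_R$ is the natural $K$-form of $S$. Thus $S_R$ is a lattice.

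Let $T_R$ be the $R$-span of the basis of $T$. By (5.1), the lattice $S_R\otimes T_R$ is stable under all modes of all the $e^\alpha$.

Let $\mathcal S$ be the set of $v\in V_N$ all of whose $g$-twisted modes preserve this lattice. If $v\in\mathcal S$, then its $g$-eigencomponents lie in $\mathcal S$, since their nonzero modes are among those of $v$. For a $g$-eigenvector $x$, identity (4.1) holds on the twisted module with a suitable $l\in\frac1n\mathbb Z$ [Li]. All binomial coefficients that occur lie in $\mathbb Z[1/n]$. Multiplying by $(z_2+z_0)^{-l}$ shows that $\mathcal S$ is closed under products. Hence $V_{N,R}\subset\mathcal S$.

The integer weight part $B$ of $S_R\otimes T_R$ is therefore a lattice in $V^1$ with $UB\subset B$. Now apply Proposition 4.2. ∎

**Proof of Theorem 3.** Höhn and Möller [HM] prove that $V\cong V_N^{\mathrm{orb}(g)}$ for a Niemeier lattice $N$ and a *short* automorphism $g=\hat\nu\,\iota_h$. If $g$ has order $n$, it has the following properties:

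1. $\nu$ has order $n$ and preserves a set of simple roots of $N$;
2. $h$ has order $n$ modulo $(N^\nu)^*$;
3. $(V_N^g)_1$ and $V_1$ have the same rank.

By 1 and 3, $N^\nu\otimes\mathbb C$ is a Cartan subalgebra of $V_1$. For $\alpha\in N^\nu$, property 1 shows that every $n$th root of unity is an eigenvalue of $g$ on the Fock space over $e^\alpha$. So $\alpha$ is a weight of $V^0$, and $\Gamma_V\subset(N^\nu)^*$.

The weights of $V^1$ lie in $h+(N^\nu)^*$. By 2, the group $\Gamma_V^*/\Gamma_V$ therefore has an element of order divisible by $n$. Thus $n$ divides $\det\Gamma_V$.

Proposition 5.1 now gives the required form, and Theorem 2 shows that every prime divisor of $\det\Gamma_V$ is bad. If $V$ has a self-dual $\mathbb Z$-form, then $\det\Gamma_V=1$, so $n=1$ and $V\cong V_N$. Conversely, $V_{N,\mathbb Z}$ is self-dual. ∎

## 6. Proof of Theorem 1

We use the following facts from [LS1, §§3–4]. Let $\Lambda$ be the Leech lattice.

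- $V=V_\Lambda^{\mathrm{orb}(g)}$ with $g=\hat\tau\,\iota_f$, where $\hat\tau$ and $g$ have order 7.
- $\tau\in M_{24}$ has cycle shape $1^37^3$. The 24 coordinates split into three octads, each made of one fixed point and one 7-cycle.
- The fixed space $\mathfrak h$ of $\tau$ is a Cartan subalgebra of $V_1$, and $\Lambda\cap\mathfrak h^\perp=(1-\tau)\Lambda$.
- $f\in\frac17\Lambda\cap\mathfrak h$ and $f\notin P_0(\Lambda)$, where $P_0$ is the projection onto $\mathfrak h$. The weights of $V^i$ lie in $if+P_0(\Lambda)$.

We also use two later results. First, $V$ is unitary [La, Theorem 5.10]. Second, restriction to $V_1$ identifies $\operatorname{Aut}V$ with $\operatorname{Inn}V_1=PGL_7(\mathbb C)$ [BLS, Theorem 1.1]. In particular, $\Gamma_V^*$ is the root lattice.

Put $\zeta=e^{2\pi i/7}$ and $R=\mathbb Z[\zeta,1/7]$. This ring is principal. It is an étale Galois extension of $\mathbb Z[1/7]$, with cyclic group of order 6 generated by $\zeta\mapsto\zeta^3$. Extend this generator to a field automorphism $\sigma$ of $\mathbb C$.

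**Step 1: forms over $R$.**

Since $\Lambda\cap\mathfrak h^\perp=(1-\tau)\Lambda$, the character $\psi$ of Section 5 is the canonical character of the preimage of $(1-\tau)\Lambda$ [Le, Propositions 6.1 and 6.2]. Its values are 14th roots of unity. So the proof of Proposition 5.1 works over $R$, with $U=(V_{\Lambda,R})^g$. Hence the set
$$\mathcal X=\{A\subset V^1\text{ admissible}:A^7=U\}$$
is nonempty. By Lemma 4.1(iv), it is a torsor under the $\mathbb F_7$-vector space
$$Q=\{t\in\mathbb C^\times:t^7\in R^\times\}/R^\times.$$
By Remark 4.3, each $\mathcal V_A$ with $A\in\mathcal X$ is graded by $\mathfrak h$-weights.

**Step 2: a semilinear automorphism that normalizes $\langle g\rangle$.**

The pointwise stabilizer in $M_{24}$ of the three fixed points of $\tau$ is $PSL_3(4)$. In this group the normalizer of $\langle\tau\rangle$ is nonabelian of order 21. So it contains an element $\pi$ of order 3 with $\pi\tau\pi^{-1}=\tau^4$.

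A $\tau$-invariant octad contains a 7-cycle. Since five points determine an octad, it is one of the three octads above. So $\pi$ permutes these three octads. It fixes a point in each, so it preserves each of them. Therefore $\pi$ preserves every cycle of $\tau$, and fixes $\mathfrak h$ pointwise.

The kernel of $O(\hat\Lambda)\to O(\Lambda)$ is a 2-group. By the theorems of Schur–Zassenhaus and Sylow, $\langle\tau,\pi\rangle$ lifts isomorphically to a subgroup $\langle\hat\tau,\hat\pi\rangle$ of $O(\hat\Lambda)$.

Let $\theta\in O(\hat\Lambda)$ be the central involution lifting $-1$ [FLM]. Let $\Sigma=1\otimes\sigma$ on $V_\Lambda=V_{\Lambda,\mathbb Z}\otimes\mathbb C$, and put
$$s=\theta\,\hat\pi\,\Sigma.$$
The three factors commute, and $s^6$ is the identity on $V_{\Lambda,R}$.

We have $\Sigma\iota_f\Sigma^{-1}=\iota_f^3$ and $\theta\iota_f\theta^{-1}=\iota_f^{-1}$, while $\hat\pi$ commutes with $\iota_f$. So $s\iota_fs^{-1}=\iota_f^{-3}=\iota_f^4$. Also $s\hat\tau s^{-1}=\hat\tau^4$. Hence
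$$sgs^{-1}=g^4.$$
Thus $s$ preserves $V^0$ and $U$. It acts as $-1$ on $\mathfrak h_{\mathbb Q}=\Lambda^\tau\otimes\mathbb Q$.

**Step 3: extending $s$ to $V$.**

The axioms for twisted modules depend only on the $\mathbb Z/7$-grading of $V_\Lambda$ and have rational coefficients. The map $s$ preserves this grading up to an automorphism of $\mathbb Z/7$. So transport of structure along $s$ permutes the six irreducible $g^i$-twisted modules with $i\ne0$. It therefore permutes the isomorphism classes of their integer weight parts $V^i$.

It follows that $V$, with scalars twisted by $\sigma$ and with $V^0$ identified by means of $s$, is a simple extension of $V^0$ isomorphic to $V$ as a $V^0$-module. A simple current extension is determined by its module structure [DM, Proposition 5.3]. Hence $s|_{V^0}$ extends to a $\sigma$-semilinear automorphism $\tilde s$ of $V$. This automorphism negates weights, so $\tilde sV^i=V^{-i}$.

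Let $A\in\mathcal X$. Since $\sigma^6$ fixes $R$ pointwise, the map $1\otimes\sigma^6$ is defined on $V=\mathcal V_A\otimes_R\mathbb C$. It agrees with $\tilde s^6$ on $V^0$. The two maps therefore differ by a linear automorphism that preserves each $V^i$ and is trivial on $V^0$. By Schur's lemma, this automorphism acts on $V^i$ as $\xi^i$, for some $\xi$ with $\xi^7=1$. Thus
$$\tilde s^6A=A\qquad\text{and}\qquad\tilde s^{42}=1\text{ on }\mathcal V_A.\tag{6.1}$$

**Step 4: an invariant form over $R$.**

Define $\Phi:\mathcal X\to\mathcal X$ by $\Phi(A)=(\tilde sA)^{-1}$. Then $\Phi(tA)=\sigma(t)^{-1}\Phi(A)$, so $\Phi$ is an affine map of the $Q$-torsor $\mathcal X$. By (6.1), $\Phi^6=1$. Since 6 is invertible in $\mathbb F_7$, the barycentre of any orbit is a fixed point $A$.

For this $A$ we have $\tilde sA^i=A^{7-i}$. So $\tilde s$ preserves $\mathcal V=\mathcal V_A$. By (6.1), the map $r=\tilde s^7|_{\mathcal V}$ is a $\sigma$-semilinear automorphism of $\mathcal V$ with $r^6=1$. It negates weights.

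**Step 5: the weight one space and a choice of signs.**

Each root space of $\mathcal V_1$ is free of rank one and is perfectly paired with the opposite root space. For each simple root choose generators $e_j,f_j$ of these two spaces with $\langle e_j,f_j\rangle=7$. Since the level is 7, they are Chevalley generators. They generate a copy of $\mathfrak{sl}_7(R)$ inside $\mathcal V_1$. This copy is already self-dual for the form $7\operatorname{tr}(xy)$, so
$$\mathcal V_1=\mathfrak{sl}_7(R).\tag{6.2}$$

On $R$, the automorphism $\sigma^3$ is complex conjugation. So $r^3$ extends to an antilinear involution $\phi$ of $V$. We have $\phi e_j=c_jf_j$, and $c_j=\langle e_j,\phi e_j\rangle/7$ is real and nonzero.

A character $\chi:\Gamma_V^*\to\{\pm1\}$ acts on $\mathcal V$ as an automorphism commuting with $r$. Replacing $r$ by $\chi r$ keeps the properties of $r$ from Step 4 and replaces $\phi$ by $\chi\phi$. The simple roots form a basis of $\Gamma_V^*$, so we may arrange that every $c_j$ is negative. Then $\phi|_{V_1}$ is the conjugation of a compact real form.

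**Step 6: proof of (a).**

By Galois descent, the fixed module $\mathcal V^r$ is a $\mathbb Z[1/7]$-form with $\mathcal V^r\otimes R=\mathcal V$. It contains $\omega$. Uniqueness of the normalized invariant form gives $\langle rx,ry\rangle=\sigma\langle x,y\rangle$. So the pairing on $\mathcal V^r$ takes values in $\mathbb Z[1/7]$. It is perfect because it becomes perfect over $R$.

Unitarity provides an antilinear involution $\Theta$ of $V$ with $-\langle\Theta x,x\rangle>0$ for $x\neq0$. Its restriction to $V_1$ is the conjugation of a compact real form. Compact real forms are conjugate under inner automorphisms, so we may assume that $\Theta=\phi$ on $V_1$. Since $\operatorname{Aut}V$ acts faithfully on $V_1$, it follows that $\Theta=\phi$. As $\phi$ fixes $\mathcal V^r$ pointwise, $-\langle\,,\rangle$ is positive definite there.

**Proof of (b).** If 7 is invertible, extend scalars in (a). Conversely, the roots lie in $\Gamma_V^*$ and have norm $2/7$. So 7 divides $\det\Gamma_V$, and Theorem 2 applies.

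**Proof of (c).** Self-duality and graded dimensions are preserved by base change. The statement about weight one follows from (6.2), using any homomorphism $R\to\overline F$.

The form $\mathcal V^r$ is self-dual, so it is stable under the $L(1)^{(j)}$. Hence (4.4) holds over $F$. Let $x\ne0$ lie in an ideal, with top component of weight $m$. Choose $y$ of weight $m$ with $\langle y,x\rangle\neq0$. By (4.4), the adjoint of $y_{(-1)}$ is a sum of modes that lower weights by $m$. It sends $x$ to a nonzero multiple of $\mathbf 1$. So the algebra is simple.

**Proof of (d).** The automorphism $r^2$ preserves every weight space. So the base change of $\mathcal V^r$ to $\mathbb Q(\sqrt{-7})$, the fixed field of $\sigma^2$ in $\mathbb Q(\zeta)$, has a split weight one Lie algebra.

Conversely, suppose that $V_F$ is an $F$-form as in (d) and that $\sqrt{-7}\notin F$. After applying an inner automorphism, we may assume that the coroots of $\mathfrak h$ lie in $V_F$. Choose $\rho\in\operatorname{Aut}(\mathbb C/F)$ with $\rho(\sqrt{-7})=-\sqrt{-7}$.

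The $\rho$-semilinear automorphism of $V$ defined by $V_F$ fixes the coroots. The one defined by $\mathcal V^r$ restricts on $\mathcal V$ to an odd power of $r$, so it negates them. Their ratio is an element of $\operatorname{Aut}V=PGL_7(\mathbb C)$ that acts as $-1$ on $\mathfrak h$. This is impossible, because $-1$ is not in the Weyl group of $A_6$. ∎
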